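\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\R{{\bf R}}
\newcommand\h{{\mathcal H}_t}
\newcommand\Cp{{\mathcal C}_t^{\varphi}}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf{1}}

\title{Exact H\"older exponents and incremental moments\\ of multistable processes with irregular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study multistable processes without imposing any smoothness on the kernel or on the stability function $\alpha$. If $\alpha$ is continuous at $t$, localisability alone gives the scaling of the incremental moments of every order in $(-1,\alpha(t))$. Strong localisability forces the pointwise H\"older exponent to equal the localisability index. Under a boundedness condition, this exponent is the minimum of the exponent of $\alpha$ and that of the stable process obtained by freezing $\alpha$. This proves a conjecture of Le Gu\'evel and L\'evy V\'ehel on the L\'evy multistable motion, and gives the exponent of the linear multistable multifractional motion. For the former process, we also compute the exponent at all times simultaneously.
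\end{abstract}

\section{Introduction}

The local structure of a process $Y$ is often described through its enlargements around a time $t$. Following \cite{Fal}, one calls $Y$ {\it $h$-localisable} at $t$ when
\begin{equation}\label{loc}
\frac{Y(t+rs)-Y(t)}{r^h}\longrightarrow Y'_t(s)\qquad (r\downarrow0,\ s\in\R)
\end{equation}
in finite dimensional distributions, for a process $Y'_t$ which is not identically zero. If \eqref{loc} holds in distribution, in the space of continuous functions or in the Skorokhod space, $Y$ is {\it strongly $h$-localisable}. The multistable processes of \cite{FLV,LL12} were designed so that the local form $Y'_t$ is stable, with an index $\alpha(t)$ that depends on time.

Their moments and pointwise H\"older exponent $\h$ were investigated by Le Gu\'evel and L\'evy V\'ehel \cite{LL13}. For $\alpha$ of class $C^1$, and under a list of conditions on the kernel and its derivative, they found the asymptotics of $\E|Y(t+\ep)-Y(t)|^\eta$ for $0<\eta<\inf\alpha$, and proved that $\h\le h$. For the L\'evy multistable motion they obtained
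\begin{equation}\label{conj}
\h=\min\big(1/\alpha(t),\h^\alpha\big)\quad\text{almost surely},
\end{equation}
where $\h^\alpha$ is the exponent of $\alpha$, in two situations: when $\alpha(t)<1$ and the two terms differ, and when $\alpha(t)\ge1$ and $\alpha$ is $C^1$. By analogy with multifractional Brownian motion \cite{Her}, they conjectured \eqref{conj} for irregular $\alpha$ with $\alpha(t)\ge1$.

The same authors later found the exponent of the L\'evy multistable motion at every time, for a $C^1$ function $\alpha$ ranging in $(1,2)$ \cite{LL20}. Bierm\'e and Lacaux \cite{BL} bounded the modulus of continuity of the linear multistable multifractional motion. More is known about the latter process when $\alpha$ is constant: see \cite{StT} for an upper bound on $\h$, \cite{AH} for local moduli of continuity, and \cite{Bal} for the multifractal spectrum.

This article makes three contributions.
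\begin{enumerate}
\item We remove the technical conditions from the two general theorems of \cite{LL13}. The moment estimate is extended to negative orders, and $\h\le h$ becomes an equality for every strongly localisable multistable process (Theorems \ref{Tmom} and \ref{Texp}).
\item We determine how an irregular $\alpha$ acts on the local moduli of continuity (Theorem \ref{Tfreeze}). This yields \eqref{conj} for every function $\alpha$, including the case where the two terms coincide, and an analogous formula for the linear multistable multifractional motion. Both come with an integral test (Theorems \ref{Tlin} and \ref{Tlevy}).
\item We give a version of \eqref{conj} valid at all times and for all continuous $\alpha$ at once. At exceptional times $\h^\alpha$ must be multiplied by $2$ or by $3$, and never by more (Theorem \ref{Tall}).
\end{enumerate}

The starting point is that a multistable process is exactly {\it operator stable}, in the sense of \cite{Sh}: a sum of $n$ independent copies of $Y$ is distributed as $n^{1/\alpha(\cdot)}Y(\cdot)$. This replaces the estimates on kernels made in \cite{LL13}. It also lets us adapt two classical facts on stable measures, the tail bound of de Acosta \cite{dA} and the zero-one law of Dudley and Kanter \cite{DK}.

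Section \ref{MSP} sets the notation and Section \ref{MR} states the results. The consequences of operator stability are drawn in Section \ref{IR}. Section \ref{PR} proves the statements about a fixed time, and Section \ref{ALL} the one about all times. The three assumptions that we use are listed in Section \ref{AS}.

\section{Multistable processes}\label{MSP}

\subsection{The series}

Let $(E,\mathcal E,m)$ be a $\sigma$-finite measure space, and let $\ell>0$ be a function such that $\hat m=m/\ell$ is a probability. Take three independent sequences: the arrival times $(\Gamma_i)$ of a unit rate Poisson process, i.i.d.\ variables $(V_i)$ with law $\hat m$, and i.i.d.\ symmetric signs $(\gamma_i)$. With $y_i=\Gamma_i/\ell(V_i)$, the points $(V_i,y_i)$ form a Poisson process of intensity $m(dx)\,dy$. For $a\in(0,2)$ and $g\in L^a(m)$, set
\[
I_a(g)=C_a^{1/a}\sum_{i\ge1}\gamma_i\,y_i^{-1/a}g(V_i),\qquad C_a=\tfrac2\pi\Gamma(a)\sin\tfrac{\pi a}2 .
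\]
This Ferguson - Klass - LePage series converges almost surely. Its sum is symmetric $a$-stable with scale $\|g\|_a=(\int|g|^a dm)^{1/a}$ \cite[Chapter 3]{ST}.

\subsection{The diagonal processes}

Let $U$ be an open interval, let $\alpha:U\to[c,d]\subset(0,2)$ be any function, and let $f_v\in L^{\alpha(v)}(m)$ for $v\in U$. We call
\begin{equation}\label{defY}
Y(v)=I_{\alpha(v)}(f_v)
\end{equation}
a multistable process. The diagonal processes of \cite{LL12,LL13} correspond to $f_v=b(v)f(v,v,\cdot)$.

Fix $t\in U$. For a function $g$, put
\[
\Delta_g(v)=|g(v)-g(t)|,\qquad \omega_g(r)=\sup_{|v-t|<r}\Delta_g(v).
\]
A {\it gauge} is a continuous non-decreasing function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$. We write $g\in\Cp$ if $\Delta_g(v)=O(\varphi(|v-t|))$ as $v\to t$, or equivalently if $\omega_g=O(\varphi)$ at $0$. For $\varphi(r)=r^\beta$ we write $\mathcal C_t^\beta$. The pointwise H\"older exponent is
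\[
\h^g=\sup\{\beta>0: g\in\mathcal C^\beta_t\},\qquad \sup\emptyset=0,
\]
and $\h=\h^Y$. As in \cite{LL13}, no polynomial is subtracted.

All processes are taken separable. There is thus a countable dense set $S\ni t$ on which the oscillations $\omega_g$ of the functions and processes under consideration may be computed, and membership of $\Cp$ may be tested.

The letter $K$ denotes a positive constant that may change from line to line, and $A\asymp B$ means $A/K\le B\le KA$. The size of a random variable is measured by $[W]=(\E|W|^{c/2})^{2/c}$. One has $[W+W']\le K([W]+[W'])$, and $[I_a(g)]\asymp\|g\|_a$ uniformly in $a\in[c,d]$.

\section{Main results}\label{MR}

In Theorems \ref{Tmom}, \ref{Texp} and \ref{Tfreeze}, $Y$ is any process of the form \eqref{defY}. The conditions of Section \ref{AS} are assumed only where they are named: (A1) is the continuity of $\alpha$ at $t$, (A2) says that $Y(t)$ is not zero, and (A3) is a local boundedness condition.

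\subsection{Moments of multistable processes}

With $z^{\langle\theta\rangle}={\rm sign}(z)|z|^\theta$, define
\[
\rho(v)=|\alpha(v)-\alpha(t)|+\big\|f_v-f_t^{\langle\alpha(t)/\alpha(v)\rangle}\big\|_{\alpha(v)} .
\]

\begin{theo}\label{Tmom}
Assume (A1), and let $\eta\in(-1,\alpha(t))$, $\eta\ne0$.
\begin{enumerate}
\item If $Y$ is $h$-localisable at $t$ and $Y'_t(1)$ is not almost surely zero, then $\E|Y'_t(1)|^\eta$ is finite and
\[
\E|Y(t+\ep)-Y(t)|^\eta\sim\ep^{\eta h}\,\E|Y'_t(1)|^\eta\qquad(\ep\downarrow0).
\]
Moreover, the density of $\ep^{-h}(Y(t+\ep)-Y(t))$ converges uniformly to that of $Y'_t(1)$.
\item Under (A2), whether $Y$ is localisable or not, $\E|Y(v)-Y(t)|^\eta\asymp\rho(v)^\eta$ for $v$ near $t$.
\end{enumerate}
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{PR}.

\medskip
\noindent{\bf Remark.} The range of orders cannot be enlarged, since an $\alpha(t)$-stable symmetric variable has no finite moment outside $(-1,\alpha(t))$.

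\subsection{Pointwise H\"older exponent of multistable processes}

\begin{theo}[Exact value]\label{Texp}
For every gauge $\varphi$, $\P(Y\in\Cp)$ is $0$ or $1$. For any $\eta\in(0,c)$, almost surely,
\begin{equation}\label{formula}
\h=\sup\big\{\beta>0:\ \E\,\omega_Y(r)^\eta=O(r^{\beta\eta})\text{ as }r\to0\big\}.
\end{equation}
Furthermore:
\begin{enumerate}
\item Under (A2), $\h\le\h^\rho\le\h^\alpha$.
\item If $Y$ is $h$-localisable at $t$ with $h>0$, then $\h\le h$. Equality holds if and only if, for each $\beta\in(0,h)$, $r^{-\beta}\omega_Y(r)$ is bounded in probability as $r\to0$.
\item If $Y$ is strongly $h$-localisable at $t$ with $h>0$, then $\h=h$.
\end{enumerate}
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{PR}.

\medskip
\noindent{\bf Remark.} The word ``strongly'' is needed: the linear fractional stable motion with $H<1/\alpha$ is $H$-localisable and nowhere bounded. Point 3 applies to the strongly localisable multistable processes of \cite{FLV}. It also applies to the It\^o multifractional stable motion of \cite{MS}, under the hypotheses for which strong localisability is shown there, provided the Hurst function is deterministic. In that case it gives the exponent conjectured in \cite{MS}.

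\medskip
The next result isolates the effect of $\alpha$. Let $Y^\circ(v)=I_{\alpha(t)}(f_v)$ be the stable process obtained by freezing the index. Under (A3), it is defined near $t$.

\begin{theo}[Freezing the index]\label{Tfreeze}
Assume (A2) and (A3). For every gauge $\varphi$,
\[
Y\in\Cp\text{ a.s.}\quad\Longleftrightarrow\quad\alpha\in\Cp\ \text{ and }\ Y^\circ\in\Cp\text{ a.s.}
\]
In particular, $\h=\min(\h^{Y^\circ},\h^\alpha)$ almost surely.
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{PR}.

\subsection{Example: the linear multistable multifractional motion}

Here $m$ is Lebesgue measure on $E=U=\R$. Given $H:\R\to(0,1)$, put $\kappa=H-1/\alpha$ and
\[
f_v(x)=|v-x|^{\kappa(v)}-|x|^{\kappa(v)} .
\]
We leave aside the degenerate times at which $f_t=0$, that is, $t=0$ or $\kappa(t)=0$.

\begin{theo}\label{Tlin}
Let $\alpha$ and $H$ be continuous at $t\ne0$, with $H(t)\ne1/\alpha(t)$.
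\begin{enumerate}
\item For $\eta\in(-1,\alpha(t))$ and $v$ near $t$,
\[
\E|Y(v)-Y(t)|^\eta\asymp\big(|v-t|^{H(t)}+|\alpha(v)-\alpha(t)|+|H(v)-H(t)|\big)^\eta .
\]
\item Suppose that $H(t)>1/\alpha(t)$. Then $Y\in\Cp$ almost surely if and only if $\alpha\in\Cp$, $H\in\Cp$ and $\int_0^1r^{\alpha(t)H(t)-1}\varphi(r)^{-\alpha(t)}dr<\infty$. In particular, almost surely,
\[
\h=\min\big(H(t),\h^\alpha,\h^H\big).
\]
\item If $H(t)<1/\alpha(t)$, then $\h=0$ almost surely.
\end{enumerate}
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{PR}.

\subsection{Example: the L\'evy multistable motion}

Now $m$ is Lebesgue measure on $[0,1]$, $\ell=1$, $U=(0,1)$ and $f_v=\one_{[0,v]}$. Thus $Y(v)=L(v,\alpha(v))$, where
\[
L(v,a)=C_a^{1/a}\sum_{i\ge1}\gamma_i\Gamma_i^{-1/a}\one_{[0,v]}(V_i).
\]
The following theorem settles the conjecture of \cite{LL13}.

\begin{theo}\label{Tlevy}
Let $\alpha:(0,1)\to[c,d]$ be any function, and let $t\in(0,1)$. Then $Y\in\Cp$ almost surely if and only if $\alpha\in\Cp$ and $\int_0^1\varphi(r)^{-\alpha(t)}dr<\infty$. In particular, almost surely,
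\[
\h=\min\big(1/\alpha(t),\h^\alpha\big).
\]
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{PR}.

\medskip
We shall see that, almost surely, $L(t,\cdot)$ is analytic on $(0,2)$ for all $t$. Define
\[
g_t(r)=\min\{\Gamma_i:|V_i-t|<r\},\qquad\delta(t)=\liminf_{r\to0}\frac{\log g_t(r)}{\log(1/r)},
\]
\[
\nu(t,a)=\inf\{j\ge1:\partial_a^jL(t,a)\ne0\}.
\]

\begin{theo}[All times]\label{Tall}
There is an event of probability one on which the following hold.
\begin{enumerate}
\item For every continuous $\alpha:(0,1)\to(0,2)$ and every $t\in(0,1)$,
\[
\h=\min\Big(\frac{\delta(t)}{\alpha(t)},\ \nu(t,\alpha(t))\,\h^\alpha\Big).
\]
\item For every $t\in(0,1)$, $\nu(t,a)\le2$ if $0<a\le1$, and $\nu(t,a)\le3$ if $1<a<2$.
\end{enumerate}
Each of the two bounds is attained with positive probability.
\end{theo}

\noindent{\bf Proof.} Deferred to Section \ref{ALL}.

\medskip
For $\alpha$ of class $C^1$ with values in $(1,2)$, point 1 reduces to the identity $\h=\delta(t)/\alpha(t)$ of \cite{LL20}. The use of the approximation rate $\delta$ goes back to Jaffard \cite{Jaf}. In the Gaussian setting, Ayache \cite{Ay} observed that zeros of the derivative of the generating field can raise the exponent.

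\section{Intermediate results}\label{IR}

Throughout, $D(v)=Y(v)-Y(t)$.

\begin{lem}\label{Lop}
Let $e^{-\Psi}$ be the characteristic function of $(I_{a_1}(g_1),\dots,I_{a_n}(g_n))$. Then $\sqrt\Psi$ is even and subadditive, and
\begin{equation}\label{scal}
\Psi(\lambda^{1/a_1}\theta_1,\dots,\lambda^{1/a_n}\theta_n)=\lambda\Psi(\theta)\qquad(\lambda\ge0).
\end{equation}
Hence, for independent copies $Y_k$ of $Y$ and finitely many $\lambda_k>0$,
\begin{equation}\label{op}
\sum_k\lambda_k^{1/\alpha(\cdot)}Y_k(\cdot)\stackrel{fdd}{=}\Big(\sum_k\lambda_k\Big)^{1/\alpha(\cdot)}Y(\cdot).
\end{equation}
\end{lem}

\begin{proof}
The sums restricted to $\Gamma_i\le T$ form a compound Poisson vector. Letting $T\to\infty$ gives the formula of \cite{LL12}:
\begin{equation}\label{cf}
\Psi(\theta)=2\int_E\int_0^\infty\sin^2\Big(\frac12\sum_j\theta_j(C_{a_j}/y)^{1/a_j}g_j(x)\Big)dy\,m(dx).
\end{equation}
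Subadditivity follows from $|\sin(u+u')|\le|\sin u|+|\sin u'|$ and Minkowski's inequality. The substitution $y=\lambda y'$ gives \eqref{scal}, which implies \eqref{op}.
\end{proof}

The next proposition controls both the large and the small values of an increment, with constants that do not depend on the kernels.

\begin{prop}\label{Pone}
Let $W=I_a(g)+I_b(g')$, with $c\le a\le b\le d$, have characteristic function $e^{-\psi}$. Let $0<p<a$. Then
\begin{equation}\label{key}
\psi(z\xi)\le9\Big(1+\frac4{a-p}\Big)^2z^p\,\psi(\xi)\qquad(0<z\le1,\ \xi\in\R).
\end{equation}
If $[W]>0$, then for $x>0$ and $\eta\in(-1,p)$,
\begin{equation}\label{cons}
\psi(\xi)\ge\frac{([W]|\xi|)^p}K-1,\qquad\P(|W|\le x)\le\frac{Kx}{[W]},\qquad\E|W|^\eta\asymp[W]^\eta .
\end{equation}
The constants depend only on $c$, $p$, $\eta$ and a lower bound for $a-p$. The one in the second inequality depends only on $c$.
\end{prop}

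\begin{proof}
We look for small $\lambda,\mu\ge0$ such that
\begin{equation}\label{sys}
\lambda^{1/a}-2\mu^{1/a}=z=\lambda^{1/b}-2\mu^{1/b}.
\end{equation}
Put $q=b/a$ and $Q=b/p$, so that $1\le q<Q$, and let $x_0=(z/(2^Q-2))^{1/Q}$. The function
\[
\theta\mapsto\log(2x_0^\theta+z)-\theta\log(2x_0+z)
\]
is convex and vanishes at $1$. It is negative at $Q$, because $2x_0^Q+z=(2x_0)^Q$. It is therefore non-positive at $q$, which means that $(2x_0+z)^q-2x_0^q\ge z$. Since $z^q\le z$, the intermediate value theorem provides $x\in[0,x_0]$ with $(2x+z)^q-2x^q=z$. Then $\lambda=(2x+z)^b$ and $\mu=x^b$ solve \eqref{sys}.

Apply Lemma \ref{Lop} to $(I_a(g),I_b(g'))$, for which $\psi(\xi)=\Psi(\xi,\xi)$. By \eqref{sys},
\[
\sqrt{\psi(z\xi)}\le(\sqrt\lambda+2\sqrt\mu)\sqrt{\psi(\xi)}\le3\sqrt{\lambda\psi(\xi)} .
\]
As $2^Q-2\ge Q-1\ge(a-p)/2$, we have $2x+z\le(1+\frac4{a-p})z^{1/Q}$. This proves \eqref{key}.

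If $[W]>0$, then $\psi\not\equiv0$, and $\psi$ is unbounded by \eqref{key}. Let $1/\sigma$ be the first positive root of $\psi=1$. By \eqref{key},
\[
\psi(\xi)\le K(\sigma|\xi|)^p\ \text{ if }\sigma|\xi|\le1,\qquad\psi(\xi)\ge(\sigma|\xi|)^p/K\ \text{ if }\sigma|\xi|\ge1 .
\]
By the second bound and Fourier inversion, $W$ has a density bounded by $K/\sigma$. By the first bound and the truncation inequality
\begin{equation}\label{trunc}
\P(|W|>2/u)\le\frac1u\int_{-u}^u(1-e^{-\psi(\xi)})\,d\xi,
\end{equation}
we have $\P(|W|>x\sigma)\le Kx^{-p}$. These two facts give $\E|W|^\eta\le K\sigma^\eta$. They also give $\P(\sigma/K\le|W|\le K\sigma)\ge1/2$, so that $\E|W|^\eta\asymp\sigma^\eta$. The choice $p=3c/4$, $\eta=c/2$ shows that
\begin{equation}\label{sig}
\sigma\asymp[W]
\end{equation}
with constants depending only on $c$, and \eqref{cons} follows.
\end{proof}

We now show that the kernel cannot cancel the variations of $\alpha$.

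\begin{prop}\label{Prho}
There is $K$, depending only on $c$, such that
\begin{equation}\label{nocancel}
\Delta_\alpha(v)\,[Y(t)]\le K[D(v)]\qquad(v\in U).
\end{equation}
Under (A2), $[D(v)]\asymp\rho(v)$ on $U$.
\end{prop}

\begin{proof}
By \eqref{op}, the sum of $n$ independent copies of the process $D$ is distributed as
\begin{equation}\label{sumD}
v\mapsto n^{1/\alpha(v)}D(v)+\big(n^{1/\alpha(v)}-n^{1/\alpha(t)}\big)Y(t).
\end{equation}
For $n=2$ this gives $|2^{1/\alpha(v)}-2^{1/\alpha(t)}|\,[Y(t)]\le K[D(v)]$, hence \eqref{nocancel}.

Let $g_v=f_t^{\langle\alpha(t)/\alpha(v)\rangle}$ and $R_v=I_{\alpha(v)}(g_v)-Y(t)$, so that $D(v)=I_{\alpha(v)}(f_v-g_v)+R_v$. In view of \eqref{nocancel}, it remains to prove that $[R_v]\le K\Delta_\alpha(v)$. Substituting $y=|f_t(x)|^{\alpha(t)}y'$ in \eqref{cf}, we find that $R_v$ has characteristic exponent
\[
\psi(\xi)=2\|f_t\|_{\alpha(t)}^{\alpha(t)}\int_0^\infty\sin^2\Big(\frac\xi2\Big\{(C_{\alpha(v)}/y)^{1/\alpha(v)}-(C_{\alpha(t)}/y)^{1/\alpha(t)}\Big\}\Big)dy .
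\]
The term in braces is at most $\Delta_\alpha(v)G(y)$ in modulus, where $G(y)=K(1+|\log y|)(y^{-1/c}+y^{-1/d})$. Since $\int\min(1,G^2)\,dy<\infty$, dominated convergence gives $\ep_0>0$, independent of $v$, such that $\psi(\xi)<1$ whenever $|\xi|\Delta_\alpha(v)\le\ep_0$. We conclude with \eqref{sig}.
\end{proof}

\begin{prop}\label{Posc}
Let $a=\inf_{|v-t|<r}\alpha(v)$, and let $x>0$ satisfy $\P(\omega_Y(r)>x)\le1/8$. Then
\[
\P\big(\omega_Y(r)>Kx\,n^{1/a}(1+\log n)\big)\le1/n\qquad(n\ge1),
\]
where $K$ depends only on $c$. The logarithm may be omitted if $\alpha$ is constant. In particular, for $\eta\in(0,c)$, $\E\,\omega_Y(r)^\eta\le Kx^\eta$ with $K$ depending only on $c$ and $\eta$.
\end{prop}

\begin{proof}
By \eqref{cons}, $[D(v)]\le Kx$ for $|v-t|<r$. Hence $\omega_\alpha(r)[Y(t)]\le Kx$ by \eqref{nocancel}. By Markov's inequality, $\P(\omega_\alpha(r)|Y(t)|>Kx)\le1/8$ for a larger $K$.

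Let $\|\cdot\|$ be the supremum norm on $S\cap(t-r,t+r)$. The norm of \eqref{sumD} is at most
\[
n^{1/a}\big(\omega_Y(r)+c^{-2}\omega_\alpha(r)|Y(t)|\log n\big).
\]
With probability at least $3/4$, this does not exceed $x_n=Kx\,n^{1/a}(1+\log n)$, or $x_n=xn^{1/a}$ if $\alpha$ is constant. Let $D_1,\dots,D_n$ be independent copies of $D$. They are symmetric, so L\'evy's inequality \cite[Proposition 2.3]{LT}, applied on finite subsets of $S$, gives
\[
\P\big(\max_k\|D_k\|>x_n\big)\le2\,\P\big(\|D_1+\dots+D_n\|>x_n\big)\le1/2 .
\]
Thus $(1-\P(\|D\|>x_n))^n\ge1/2$, and $\P(\|D\|>x_n)\le1/n$.
\end{proof}

\begin{prop}\label{P01}
If $\P(Y\in\Cp)>0$, then $[D(v)]=O(\varphi(|v-t|))$ and $\P(Y\in\Cp)=1$. If (A2) also holds, then $\rho$ and $\alpha$ belong to $\Cp$.
\end{prop}

\begin{proof}
For some $A$, the probability that $|D(v)|\le A\varphi(|v-t|)$ is bounded away from $0$ on $0<|v-t|<1/A$. The second inequality in \eqref{cons} gives the bound on $[D(v)]$. The last assertion then follows from Proposition \ref{Prho}.

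We now work with functions on $S$. Let $\mathcal G=\Cp$ if (A2) holds, and $\mathcal G=\{g\in\Cp:g(t)=0\}$ otherwise. Then $P:=\P(Y\in\mathcal G)=\P(Y\in\Cp)$. In both cases, $\mathcal G$ is a vector space, and it is stable under multiplication by $F\circ\alpha$ for every Lipschitz function $F$ on $[c,d]$. In the first case, this is because $\alpha\in\Cp$.

Let $\tilde Y$ be an independent copy of $Y$. For $\lambda\in(0,1)$, the process $Y_\lambda=\lambda^{1/\alpha}Y+(1-\lambda)^{1/\alpha}\tilde Y$ has the law of $Y$. On $\{Y\in\mathcal G\}$, it belongs to $\mathcal G$ if and only if $\tilde Y$ does. Hence the event $A_\lambda=\{Y_\lambda\in\mathcal G,\ Y\notin\mathcal G\}$ has probability $P-P^2$. If $Y_\lambda$ and $Y_\mu$ are both in $\mathcal G$, with $\lambda\ne\mu$, then so is
\[
\Big\{\Big(\frac\lambda{1-\lambda}\Big)^{1/\alpha}-\Big(\frac\mu{1-\mu}\Big)^{1/\alpha}\Big\}Y .
\]
The reciprocal of the factor in braces is a Lipschitz function of $\alpha$, so $Y\in\mathcal G$. The events $A_\lambda$ are therefore pairwise disjoint, which forces $P=P^2$.
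\end{proof}

\section{Proofs and technical results}\label{PR}

\begin{proof}[\bf Proof of Theorem \ref{Tmom}]
Fix $p$ with $\max(\eta,0)<p<\alpha(t)$. By (A1), Proposition \ref{Pone} applies to the multiples of $D(v)$, with uniform constants for $v$ near $t$. Together with Proposition \ref{Prho}, this gives point 2.

For point 1, let $W_\ep=\ep^{-h}D(t+\ep)$. As $W_\ep$ converges in law, the second inequality in \eqref{cons} shows that $\limsup[W_\ep]<\infty$. As the limit is not zero, $\liminf[W_\ep]>0$. For small $\ep$, the characteristic function of $W_\ep$ is thus dominated by $\exp(1-|\xi|^p/K)$. By Fourier inversion, $Y'_t(1)$ has a density, which is the uniform limit of those of $W_\ep$. In particular $|W_\ep|^\eta\to|Y'_t(1)|^\eta$ in law. By \eqref{cons}, $\E|W_\ep|^{\theta\eta}$ stays bounded for some $\theta>1$. Uniform integrability ends the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Texp}]
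The zero-one law is in Proposition \ref{P01}. For $\beta>0$, each of the following statements implies the next one:
\begin{itemize}
\item[(a)] $\P(Y\in\mathcal C_t^\beta)>0$;
\item[(b)] $r^{-\beta}\omega_Y(r)$ is bounded in probability as $r\to0$;
\item[(c)] $\E\,\omega_Y(r)^\eta=O(r^{\beta\eta})$;
\item[(d)] $\h\ge\beta$ almost surely.
\end{itemize}
Indeed, (a) implies (b) by the zero-one law, and (b) implies (c) by Proposition \ref{Posc}. Under (c), the series $\sum_n\P(\omega_Y(2^{-n})>2^{-n\beta'})$ converges for all $\beta'<\beta$, and the Borel-Cantelli lemma gives (d). This proves \eqref{formula}, and shows that $\h$ is also the supremum of the $\beta$ satisfying (b).

Point 1 follows from Proposition \ref{P01} and from $\rho\ge\Delta_\alpha$. If $\h>h$, the left-hand side of \eqref{loc} tends to $0$ almost surely for each $s$, and the local form vanishes. Together with the above, this gives point 2. Under strong localisability, the rescaled processes are tight along every sequence $r_n\to0$, hence so are their suprema over $[-1,1]$. Thus (b) holds with $\beta=h$, which gives point 3.
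\end{proof}

\begin{lem}\label{Lfreeze}
Under (A1) and (A3), almost surely, $Y(v)-Y^\circ(v)=O(\Delta_\alpha(v))$ as $v\to t$ in $S$.
\end{lem}

\begin{proof}
Let $p$, $q$, $U_0$ be as in (A3), and let $S_0=S\cap U_0$. Condition on $(\Gamma_i,V_i)_{i\ge1}$, and let $\E_\gamma$ be the expectation over the signs. For a real sequence $w$, set
\[
N(w)=\E_\gamma\sup_{v\in S_0}\Big|\sum_i\gamma_iw_if_v(V_i)\Big|.
\]
We use two facts on Rademacher processes \cite[Sections 4.2 and 4.3]{LT}. An almost surely finite supremum is integrable, and $N(w)\le N(w')$ when $|w_i|\le|w_i'|$ for all $i$ (the contraction principle). Put $\bar w_i=y_i^{-1/p}+y_i^{-1/q}$. By (A3) and the first fact, for almost every value of the conditioning variables, $N(\bar w)<\infty$ and $\sum_i\bar w_i^2f_v(V_i)^2<\infty$ for all $v\in S_0$.

Let $s_0=1/\alpha(t)$, $\ep=\min(1/p-s_0,s_0-1/q)$ and $w^{(j)}_i=y_i^{-s_0}(-\log y_i)^j/j!$. Then
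\[
|w_i^{(j)}|\le\ep^{-j}y_i^{-s_0}e^{\ep|\log y_i|}\le\ep^{-j}\bar w_i .
\]
Hence $Z_j(v)=\sum_i\gamma_iw_i^{(j)}f_v(V_i)$ satisfies $\E_\gamma\sup_{S_0}|Z_j|\le\ep^{-j}N(\bar w)$. It follows that $B=\sum_{j\ge0}(\ep/2)^j\sup_{S_0}|Z_j|$ is almost surely finite.

For $v\in S_0$ close to $t$, the number $s=1/\alpha(v)$ satisfies $|s-s_0|\le\ep/2$. Then
\[
\sum_i\gamma_iy_i^{-s}f_v(V_i)=\sum_{j\ge0}(s-s_0)^jZ_j(v)
\]
in conditional $L^2$, hence almost surely. This sum is bounded by $B$, and differs from $Z_0(v)$ by at most $2B|s-s_0|/\ep$. Since $a\mapsto C_a^{1/a}$ is Lipschitz on $[c,d]$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tfreeze}]
By Proposition \ref{P01}, both sides of the equivalence imply that $\alpha\in\Cp$. In that case (A1) holds, and $Y-Y^\circ\in\Cp$ on $S$ almost surely by Lemma \ref{Lfreeze}. This proves the equivalence. The formula for $\h$ follows by taking $\varphi(r)=r^\beta$ and using the zero-one law for $Y$ and $Y^\circ$.
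\end{proof}

The two examples require an integral test for the tangent processes. For L\'evy motion it is due to Khintchine \cite{Kh}; for the local growth of the fractional motion, see \cite{Tak,AH}. We include a short proof covering both cases.

\begin{lem}\label{Ltest}
Let $\Lambda(v)=I_a(g_v)$, where either $g_v=\one_{[0,v]}$ and $H=1/a$, or $g_v(x)=|v-x|^{H-1/a}-|x|^{H-1/a}$ for a constant $H\in(1/a,1)$. Then $\Lambda\in\Cp$ almost surely if and only if $\int_0^1r^{aH-1}\varphi(r)^{-a}dr<\infty$.
\end{lem}

\begin{proof}
The process $\Lambda$ is locally bounded and $H$-self-similar with stationary increments. By Proposition \ref{Posc}, $\P(\omega_\Lambda(r)>x)\le K(r^H/x)^a$ for small $r$ and all $x>0$. If the integral converges, then $\sum_n\P(\omega_\Lambda(2^{-n})>\varphi(2^{-n-1}))<\infty$, and $\Lambda\in\Cp$ almost surely.

Conversely, if $\Lambda\in\Cp$ almost surely, the stable process $(\Lambda(v)-\Lambda(t))/\varphi(v-t)$ is almost surely bounded on $S\cap(t,t+r_0)$ for small $r_0$. The kernel of a bounded $a$-stable process with countable index set has its pointwise supremum in $L^a$ \cite[Theorem 10.2.3]{ST}. Letting $v\downarrow x$, we see that this supremum is at least $(x-t)^{H-1/a}/\varphi(x-t)$ at each $x\in(t,t+r_0)$. Hence the integral converges.
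\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tlevy}]
Condition (A2) holds because $t>0$, and (A3) holds because stable L\'evy motions are bounded on $[0,1]$. As $Y^\circ$ is the $\alpha(t)$-stable L\'evy motion, Theorem \ref{Tfreeze} and Lemma \ref{Ltest} give the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tlin}]
Put $\kappa_0=\kappa(t)$, and let $k(v,z)$ be the function $x\mapsto|v-x|^z-|x|^z$. Choose $0<\ep<|\kappa_0|/2$ and $p<\alpha(t)<q<2$ such that $\kappa_0+1/a\pm2\ep\in(0,1)$ for all $a\in[p,q]$. For fixed $u$ and complex $z$ with $|z-\kappa_0|\le\ep$,
\begin{equation}\label{dom}
|k(u,z)(x)|+|\partial_zk(u,z)(x)|\le
\begin{cases}K(|x|^{\kappa_0-2\ep}+|u-x|^{\kappa_0-2\ep}),&|x|\le2|u|+1,\\ K|x|^{\kappa_0+2\ep-1},&|x|>2|u|+1.\end{cases}
\end{equation}
The right-hand side belongs to $L^p\cap L^q$. A change of variable gives
\begin{equation}\label{kscal}
\|k(v,z)-k(u,z)\|_a=|v-u|^{{\rm Re}\,z+1/a}\,\|k(1,z)\|_a .
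\end{equation}

{\it Point 1.} Let $v$ be close to $t$, and put $r=|v-t|$ and $N=\|f_v-f_t\|_{\alpha(v)}$. For small $\ep'$ and $|\theta-1|\le\ep'/2$, the mean value theorem gives
\[
|f_t^{\langle\theta\rangle}-f_t|\le K|\theta-1|\big(|f_t|^{1-\ep'}+|f_t|^{1+\ep'}\big).
\]
Since $f_t\in L^p\cap L^q$, we deduce that $\rho(v)\asymp\Delta_\alpha(v)+N$.

Write $f_v-f_t=A+B$, with $A=k(v,\kappa(v))-k(t,\kappa(v))$ and $B=k(t,\kappa(v))-k(t,\kappa_0)$. By \eqref{dom} and \eqref{kscal}, $\|A\|_{\alpha(v)}\asymp r^{H(v)}$ and $\|B\|_{\alpha(v)}\le K\Delta_\kappa(v)$. The function $\partial_zk(t,\kappa_0)$ is not identically zero, because $t\ne0$ and $|x|^{\kappa_0}\log|x|$ is strictly monotone for large $x$. So there is a fixed compact interval, avoiding $0$ and $t$, on which $|B|\ge\Delta_\kappa(v)/K$ and $|A|\le Kr$. Consequently
\[
\Delta_\kappa(v)\le K(N+r),\qquad r^{H(v)}\le K(N+\Delta_\kappa(v))\le K(N+r).
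\]
As $r=o(r^{H(v)})$, this yields $N\asymp r^{H(v)}+\Delta_\kappa(v)$. Finally, $\Delta_\alpha+\Delta_\kappa\asymp\Delta_\alpha+\Delta_H$ and $|r^{H(v)}-r^{H(t)}|\le K\Delta_H(v)$. Therefore
\begin{equation}\label{rholin}
\rho(v)\asymp r^{H(t)}+\Delta_\alpha(v)+\Delta_H(v),
\end{equation}
and Theorem \ref{Tmom} applies.

{\it Point 2.} Now $\kappa_0>0$, so that $p>1$. Let $k_j(v)=\partial_z^jk(v,\kappa_0)/j!$, let $T=[t-1,t+1]$, and fix $a\in[p,q]$. Cauchy's formula on the circle $|z-\kappa_0|=\ep$, with \eqref{dom} and \eqref{kscal}, gives for $u,v\in T$
\[
\|k_j(t)\|_a\le K\ep^{-j},\qquad\|k_j(v)-k_j(u)\|_a\le K\ep^{-j}|v-u|^{\kappa_0-\ep+1/a}.
\]
Choose $b\in(1,a)$ with $b(\kappa_0-\ep+1/a)>1$. Kolmogorov's criterion, used with moments of order $b$, yields $\E\sup_{v\in S\cap T}|I_a(k_j(v))|\le K\ep^{-j}$. Hence
\[
\sum_{j\ge0}(\ep/2)^j\sup_{v\in S\cap T}|I_a(k_j(v))|<\infty\quad\text{almost surely}.
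\]
On a neighbourhood of $t$ where $\Delta_\kappa\le\ep/2$, we have $f_v=\sum_j(\kappa(v)-\kappa_0)^jk_j(v)$ in $L^a$. Taking $a=p$ and $a=q$ proves (A3). Taking $a=\alpha(t)$ shows that, almost surely on $S$,
\[
Y^\circ(v)=\Lambda(v)+O(\Delta_\kappa(v)),\qquad\Lambda(v)=I_{\alpha(t)}(k_0(v)).
\]
If $Y\in\Cp$ almost surely, then $\alpha,H\in\Cp$ by Proposition \ref{P01} and \eqref{rholin}. When $\alpha,H\in\Cp$, Theorem \ref{Tfreeze} and the last display show that $Y\in\Cp$ almost surely if and only if $\Lambda\in\Cp$ almost surely. Lemma \ref{Ltest} concludes.

{\it Point 3.} Take $r<|t|$ so small that $\kappa\le\kappa_0/2<0$ on $J=(t-r,t+r)$, and condition on $(\Gamma_i,V_i)_{i\ge1}$. Almost surely, some $V_i$ lies in $J$, and the $i$-th term of the series is then unbounded on $S\cap J$. Changing the sign $\gamma_i$ alters $Y$ by twice this term and preserves its law. Thus $\P(\omega_Y(r)=\infty)\ge1/2$, and \eqref{formula} gives $\h=0$.
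\end{proof}

\section{Proof of Theorem \ref{Tall}}\label{ALL}

For an interval $I\subset[0,1]$ and a complex number $s$, let $Z(I,s)=\sum_i\gamma_i\Gamma_i^{-s}\one_I(V_i)$. Uniform convergence of such series along a $C^1$ function $\alpha$ was obtained in \cite{LLL}. We need it in both variables.

\begin{lem}\label{LZ}
Almost surely, the following holds for every compact set $\mathcal K\subset\{{\rm Re}\,s>1/2\}$ and every $\ep>0$. The series $Z(I,s)$ converges uniformly in $I$ and in $s\in\mathcal K$, and there is a finite random $K$ such that
\[
|Z(I,s)|\le Kr^{-\ep}g_t(r)^{-{\rm Re}\,s}
\]
for all $s\in\mathcal K$, all $t,r\in(0,1)$ and all $I\subset(t-r,t+r)$.
\end{lem}

\begin{proof}
Let $\ep\in(0,1/2)$ be rational. By Bernstein's inequality, for each $I$,
\[
\P\Big(\Big|\sum_{i\le n}\gamma_i\one_I(V_i)\Big|>n^\ep\big(1+\sqrt{n|I|}\big)\Big)\le2e^{-n^\ep/4}.
\]
We apply this to the $O(n^2)$ intervals with endpoints in $n^{-1}{\bf Z}$. Any other interval differs from a smaller one of these by parts of at most two cells of length $1/n$. The probability that a given cell contains more than $n^\ep$ of $V_1,\dots,V_n$ is at most $e^{2-n^\ep}$. By the Borel-Cantelli lemma, and since $\Gamma_i/i\to1$, the sums $A_I(y)=\sum_{\Gamma_i\le y}\gamma_i\one_I(V_i)$ almost surely satisfy
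\[
|A_I(y)|\le Ky^\ep\big(1+\sqrt{y|I|}\big)\qquad\text{for all $I$ and all $y>0$}.
\]
Take $\ep<\min_{\mathcal K}{\rm Re}\,s-1/2$. Summation by parts gives the uniform convergence, and $Z(I,s)=s\int_0^\infty A_I(y)y^{-s-1}dy$. If $I\subset(t-r,t+r)$, then $A_I(y)=0$ for $y<g:=g_t(r)$, so that
\[
|Z(I,s)|\le Kg^{\ep-{\rm Re}\,s}(1+\sqrt{rg}).
\]
Now cut $[0,1]$ into $\lfloor n^{1-\ep}\rfloor$ equal cells. The probability that one of them contains none of $V_1,\dots,V_n$ is at most $ne^{-n^\ep}$. Hence, almost surely, $g_t(r)\le Kr^{-1/(1-\ep)}$ for all $t$ and $r$. Thus $g^\ep(1+\sqrt{rg})\le Kr^{-3\ep}$, and $\ep$ is arbitrarily small.
\end{proof}

It follows that $L(t,\cdot)$ is analytic for all $t$. Its series may be differentiated termwise in $a$, with uniform convergence on $[0,1]\times J$ for each compact interval $J\subset(0,2)$. For $N\in\{1,2,3\}$, set
\[
W_N(t,a)=\big(\partial_aL(t,a),\dots,\partial_a^NL(t,a)\big).
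\]
The map $t\mapsto W_N(t,\cdot)$ is c\`adl\`ag for the uniform norm on $J$, and jumps only at the $V_i$. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the points $(V_i,\Gamma_i,\gamma_i)$ with $V_i\le t$. In this filtration, $W_N(\cdot,a)$ is a L\'evy process with exponent
\[
\psi_a(\theta)=\int_0^\infty\big(1-\cos\langle\theta,w_a(y)\rangle\big)dy,\qquad w_a(y)=\big(\partial_a^j(C_a/y)^{1/a}\big)_{1\le j\le N}.
\]

\begin{lem}\label{Lpsi}
Let $J\subset(b',b)$ be compact, where $0<b'<b<2$. Uniformly in $a\in J$,
\[
|\theta|^{b'}/K-1\le\psi_a(\theta)\le K(1+|\theta|^b).
\]
If $b'>1$, one also has $|\nabla\psi_a(\theta)|\le K(1+|\theta|^{b-1})$.
\end{lem}

\begin{proof}
We have $|w_a(y)|\le Ky^{-1/b'}$ for $y\le1$, and $|w_a(y)|\le Ky^{-1/b}$ for $y\ge1$. The two upper bounds follow from
\[
\psi_a(\theta)\le\int\min(2,|\theta|^2|w_a|^2)\,dy,\qquad|\nabla\psi_a(\theta)|\le\int|w_a|\min(1,|\theta||w_a|)\,dy .
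\]
The $j$-th coordinate of $y^{1/a}w_a(y)$ is a polynomial of degree $j$ in $\log y$. Its coefficients are continuous in $a$, and the leading one is $a^{-2j}$. Thus $\langle\theta,w_a(y)\rangle=y^{-1/a}P(\log y)$, where $P$ has degree at most $3$ and its vector of coefficients has norm $\asymp|\theta|$.

Let $T=|\theta|^{a(1+\ep)}$. For large $|\theta|$, we have $|\langle\theta,w_a(y)\rangle|\le1$ on $[T,eT]$. Translation by $-\log T$ has norm $O(\log^3T)$ on polynomials of degree at most $3$. Hence
\[
K\psi_a(\theta)\ge T^{1-2/a}\int_0^1P(u+\log T)^2du\ge\frac{|\theta|^{a-\ep(2-a)}}{K\log^6|\theta|}.
\]
For small $\ep$, this gives the lower bound.
\end{proof}

By Fourier inversion, $W_N(t,a)$ has a density $p_{t,a}$. For each $t_0>0$, uniformly in $t\in[t_0,1]$ and $a\in J$,
\begin{equation}\label{dens}
p_{t,a}\le K,\qquad|\nabla p_{t,a}|\le K,\qquad p_{t,a}(0)\ge1/K .
\end{equation}

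\begin{proof}[\bf Proof of point 2]
Fix $0<t_0<t_1<1$, $J\subset(0,b)$ and $a\in J$. Let $\ep$ be small, and let $T$ be the first time after $t_0$ at which $|W_N(\cdot,a)|<\ep$. By \eqref{trunc} and Lemma \ref{Lpsi}, $\P(|W_N(s,a)|\le\ep)\ge1/2$ for $s\le\tau:=\ep^b/K$. The strong Markov property and \eqref{dens} give
\[
\frac\tau2\,\P(T\le t_1)\le\int_{t_0}^1\P(|W_N(t,a)|\le2\ep)\,dt\le K\ep^N .
\]
Therefore
\begin{equation}\label{hit}
\P\Big(\inf_{t\in[t_0,t_1]}|W_N(t,a)|<\ep\Big)\le K\ep^{N-b}.
\end{equation}
With $a=1$ and $N=2$, this shows that almost surely $\nu(t,1)\le2$ for all $t\in[t_0,t_1]$.

Consider next the event that $\sup_{[0,1]\times J}|\partial_aW_N|<A$ and that $W_N$ vanishes somewhere in $[t_0,t_1]\times J$. On this event, $\inf_{[t_0,t_1]}|W_N(\cdot,a)|<A\ep$ for one of the $O(1/\ep)$ points $a$ of an $\ep$-net of $J$. By \eqref{hit}, its probability is $O(\ep^{N-b-1})$, hence is zero if $N>b+1$. This applies to $N=3$ for every $b<2$, and to $N=2$ for every $b<1$. It remains to take a countable union over $A$, $J$, $t_0$ and $t_1$.
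\end{proof}

\begin{proof}[\bf Proof of point 1]
We argue pathwise, on the event where Lemma \ref{LZ} and point 2 hold and the $V_i$ are distinct. Fix $\alpha$ and $t$, and write $Y=F+R$ with
\[
F(v)=L(t,\alpha(v)),\qquad R(v)=L(v,\alpha(v))-L(t,\alpha(v)).
\]
Let $\nu=\nu(t,\alpha(t))$. Taylor's formula gives $\Delta_F\asymp\Delta_\alpha^\nu$ near $t$, so $\h^F=\nu\h^\alpha$. Lemma \ref{LZ}, with $r=2|v-t|$, gives $|R(v)|\le Kr^{-\ep+(\delta(t)-\ep)/\alpha(v)}$ for small $r$. Thus $\h^R\ge\delta(t)/\alpha(t)$, and $\h\ge\min(\delta(t)/\alpha(t),\h^F)$.

For the converse we use the jumps, as in \cite{Jaf,LL20}. By uniform convergence, $Y$ has a jump of modulus $(C_{\alpha(V_i)}/\Gamma_i)^{1/\alpha(V_i)}$ at each $V_i$. If $i$ realizes the minimum defining $g_t(r)$, we get $\omega_Y(r)\ge g_t(r)^{-1/\alpha(V_i)}/K$. As $\alpha(V_i)\to\alpha(t)$ when $r\to0$, it follows that $\h\le\delta(t)/\alpha(t)\le\h^R$. Finally, $F=Y-R$ gives $\h^F\ge\min(\h,\h^R)=\h$.
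\end{proof}

One more estimate is needed to show that the bounds on $\nu$ are attained.

\begin{lem}\label{Llow}
Let $N\in\{1,2\}$ and $a_0\in(0,2)$. There is $\zeta>0$ such that, for every small enough compact interval $J$ centred at $a_0$, the events $G_t=\{\min_J|\partial_a^{N+1}L(t,\cdot)|\ge\zeta\}$ satisfy
\[
\P\big(|W_N(t,a)|\le\ep,\ G_t\big)\ge\ep^N/K\qquad(t\in[\tfrac14,\tfrac12],\ a\in J,\ \ep\le\zeta).
\]
\end{lem}

\begin{proof}
Let $J_0\subset(0,2)$ be a compact interval centred at $a_0$. By \eqref{dens}, the density of $W_{N+1}(t,a)$ is bounded below on a fixed ball around $0$, whose radius we call $4\zeta$. So there is $c_1>0$ such that, for $a\in J_0$,
\[
\P\big(|W_N(t,a)|\le\ep,\ |\partial_a^{N+1}L(t,a)|\ge2\zeta\big)\ge2c_1\ep^N .
\]
Let $M_t=\max_{J_0}|\partial_a^{N+2}L(t,\cdot)|$. The function $L(t,\cdot)$ is a sum of two independent copies of $L(t/2,\cdot)$. If $M_t>2A$, the corresponding maximum exceeds $A$ for one of the copies. Conditioning on this copy and using \eqref{dens} for the other, we obtain
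\[
\P\big(|W_N(t,a)|\le\ep,\ M_t>2A\big)\le K\ep^N\,\P\big(\sup_sM_s>A\big).
\]
For $A$ large, this is at most $c_1\ep^N$. Any $J\subset J_0$ of length at most $\zeta/(2A)$ is then suitable.
\end{proof}

\begin{proof}[\bf Proof that the bounds are attained]
Take first $N=1$, $a=a_0$ and $\ep<\zeta|J|/2$. On the event of Lemma \ref{Llow}, $\partial_aL(t,\cdot)$ has exactly one zero $a^*(t)$ in $J$, and $\nu(t,a^*(t))=2$. For $a_0<1$, this settles the first bound.

Take now $N=2$ and $a_0>1$. Choose $1<b'<a_0<b<2$ with $\chi:=(b+1)/b'-1<1$, and take $J\subset(b',b)$. Note that $\chi>1/b'$. For $\tau\le1$ and $x=(x_1,x_2)$, Lemma \ref{Lpsi} and an integration by parts give
\[
p_{\tau,a}(x)\le K\tau^{-2/b'}\le K\tau^{-2\chi},\qquad|x_2|\,p_{\tau,a}(x)\le\tau\int|\nabla\psi_a|e^{-\tau\psi_a}d\theta\le K\tau^{-\chi}.
\]
Hence $p_{\tau,a}(x)\le K\tau^{-\chi}/(\tau^\chi+|x_2|)$. On $G_t$, the second coordinate of $W_2(t,\cdot)$ has a derivative of modulus at least $\zeta$ on $J$. Therefore, on $G_t$,
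\begin{equation}\label{intp}
\sup_x\int_Jp_{\tau,a}\big(x-W_2(t,a)\big)\,da\le K\tau^{-\chi}\log(2/\tau).
\end{equation}
Define
\[
Q_t=\ep^{-2}\one_{G_t}\int_J\one_{\{|W_2(t,a)|\le\ep\}}\,da,\qquad\mu_\ep=\int_{1/4}^{1/2}Q_t\,dt .
\]
By independence of the increments and \eqref{intp}, $\E[Q_{t+\tau}\mid\mathcal F_t]\le K\tau^{-\chi}\log(2/\tau)$ on $G_t$. This bound is integrable in $\tau$, so $\E\mu_\ep^2\le K\E\mu_\ep$. By Lemma \ref{Llow}, $\E\mu_\ep\ge1/K$. Thus $\P(\mu_\ep>0)\ge(\E\mu_\ep)^2/\E\mu_\ep^2\ge1/K$, uniformly in $\ep$. Letting $\ep\to0$, we find that, with positive probability, the c\`adl\`ag process $\xi_t=\min_J|W_2(t,\cdot)|$ has infimum $0$ on $[\frac14,\frac12]$.

It remains to check that this infimum is reached. The stopping times $T_n=\inf\{t\ge\frac14:\xi_t<1/n\}\wedge1$ increase to a limit $T$. On the event just found, $T\le\frac12$ and $\xi_{T_n}\le1/n$. If $T_n=T$ for large $n$, then $\xi_T=0$. Otherwise, $T$ is almost surely not one of the $V_i$, by quasi-left-continuity of the L\'evy process $L(\cdot,a_0)$. Then $\xi$ is continuous at $T$, and again $\xi_T=0$. By point 2, $\nu(T,a)=3$ for some $a\in J$.
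\end{proof}

\noindent{\bf Remark.} The factor $\nu$ cannot be dropped, even for a deterministic $\alpha$. For fixed $t$, Theorems \ref{Tlevy} and \ref{Tall} with a constant index show that $\delta(t)=1$ almost surely. By the case $N=1$ above and Fubini's theorem, with positive probability the set $\mathcal T$ of times $t\in[\frac14,\frac12]$ at which $G_t$ holds, $a^*(t)$ exists and $\delta(t)=1$ has positive measure.

Let $\Phi:\R\to(0,2)$ be a smooth diffeomorphism, and let $B$ be an independent Brownian motion. Let $\sigma$ be the image of Lebesgue measure on $\mathcal T$ under $\Phi^{-1}\circ a^*-B$. Then $\E\int|\hat\sigma|^2\le K\int_0^1\!\int_0^1|t-s|^{-1/2}ds\,dt<\infty$, so $\sigma$ is almost surely absolutely continuous. By Fubini's theorem again, one can fix a number $u$ and a Brownian path $B$, with exponent $1/2$ everywhere, such that $\alpha=\Phi(u+B)$ meets $a^*$ on $\mathcal T$ with positive probability. At a meeting time, $\h=\min(1/\alpha(t),1)>1/2=\h^\alpha$.

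\section{Assumptions}\label{AS}

The following conditions refer to the fixed time $t$.
\begin{itemize}
\item (A1) The function $\alpha$ is continuous at $t$.
\item (A2) $\|f_t\|_{\alpha(t)}>0$.
\item (A3) There exist $0<p<\alpha(t)<q<2$ and a neighbourhood $U_0$ of $t$ such that $f_v\in L^p\cap L^q$ for $v\in U_0$, and such that the stable processes $v\mapsto I_p(f_v)$ and $v\mapsto I_q(f_v)$ are almost surely bounded on each countable subset of $U_0$.
\end{itemize}

Condition (A3) involves $\alpha$ only through the value $\alpha(t)$. It cannot be omitted from Theorem \ref{Tfreeze}. To see this, take $E=[0,1]$ with Lebesgue measure, $U=(-\frac12,\frac12)$, $t=0$ and $\alpha(v)=1+v$. For $n\ge2$, let $v_n=2^{-n}$ and $\mu_n=e^{-4^n}$. Put $f_{v_n}=1+\mu_n^{-1/\alpha(v_n)}\one_{[0,\mu_n]}$, and $f_v=1$ for all other $v$. Then $\rho(v_n)\ge1$, so $\mathcal H_0=0$ by Theorem \ref{Texp}. However, $\mathcal H_0^\alpha=1$, and $\|f_{v_n}-f_0\|_1\le e^{-2^{n-1}}$, so that $\mathcal H_0^{Y^\circ}=\infty$ by the Borel-Cantelli lemma.

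\begin{thebibliography}{99}

\bibitem{dA} {\sc de Acosta, A.} (1975). Stable measures and seminorms. \emph{Ann. Probab.} {\bf 3}, 865--875.

\bibitem{Ay} {\sc Ayache, A.} (2013). Continuous Gaussian multifractional processes with random pointwise H\"older regularity. \emph{J. Theoret. Probab.} {\bf 26}, 72--93.

\bibitem{AH} {\sc Ayache, A. and Hamonier, J.} (2014). Linear multifractional stable motion: fine path properties. \emph{Rev. Mat. Iberoam.} {\bf 30}, 1301--1354.

\bibitem{Bal} {\sc Balan\c{c}a, P.} (2014). Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} {\bf 19}, no.\ 101.

\bibitem{BL} {\sc Bierm\'e, H. and Lacaux, C.} (2013). Linear multifractional multistable motion: LePage series representation and modulus of continuity. \emph{Ann. Univ. Buchar. Math. Ser.} {\bf 4}.

\bibitem{DK} {\sc Dudley, R.M. and Kanter, M.} (1974). Zero-one laws for stable measures. \emph{Proc. Amer. Math. Soc.} {\bf 45}, 245--252.

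\bibitem{Fal} {\sc Falconer, K.J.} (2003). The local structure of random processes. \emph{J. London Math. Soc.} (2) {\bf 67}, 657--672.

\bibitem{FLV} {\sc Falconer, K.J. and L\'evy V\'ehel, J.} (2009). Multifractional, multistable, and other processes with prescribed local form. \emph{J. Theoret. Probab.} {\bf 22}, 375--401.

\bibitem{Her} {\sc Herbin, E.} (2006). From $N$-parameter fractional Brownian motions to $N$-parameter multifractional Brownian motions. \emph{Rocky Mountain J. Math.} {\bf 36}, 1249--1284.

\bibitem{Jaf} {\sc Jaffard, S.} (1999). The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} {\bf 114}, 207--227.

\bibitem{Kh} {\sc Khintchine, A.} (1938). Zwei S\"atze \"uber stochastische Prozesse mit stabilen Verteilungen. \emph{Mat. Sbornik} {\bf 3}, 577--584.

\bibitem{LL12} {\sc Le Gu\'evel, R. and L\'evy V\'ehel, J.} (2012). A Ferguson - Klass - LePage series representation of multistable multifractional motions and related processes. \emph{Bernoulli} {\bf 18}, 1099--1127.

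\bibitem{LL13} {\sc Le Gu\'evel, R. and L\'evy V\'ehel, J.} (2013). Incremental moments and H\"older exponents of multifractional multistable processes. \emph{ESAIM Probab. Stat.} {\bf 17}, 135--178. Statements are quoted from arXiv:1001.3130.

\bibitem{LL20} {\sc Le Gu\'evel, R. and L\'evy V\'ehel, J.} (2020). Hausdorff, large deviation and Legendre multifractal spectra of L\'evy multistable processes. \emph{Stochastic Process. Appl.} {\bf 130}. arXiv:1412.0599.

\bibitem{LLL} {\sc Le Gu\'evel, R., L\'evy V\'ehel, J. and Liu, L.} (2015). On two multistable extensions of stable L\'evy motion and their semi-martingale representations. \emph{J. Theoret. Probab.} {\bf 28}. arXiv:1209.2236.

\bibitem{LT} {\sc Ledoux, M. and Talagrand, M.} (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{MS} {\sc Mies, F. and Sikkens, D.} (2026). Multifractional stable motion with random Hurst exponent. arXiv:2604.27682.

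\bibitem{ST} {\sc Samorodnitsky, G. and Taqqu, M.S.} (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall.

\bibitem{Sh} {\sc Sharpe, M.} (1969). Operator-stable probability distributions on vector groups. \emph{Trans. Amer. Math. Soc.} {\bf 136}, 51--65.

\bibitem{StT} {\sc Stoev, S. and Taqqu, M.S.} (2005). Path properties of the linear multifractional stable motion. \emph{Fractals} {\bf 13}, 157--178.

\bibitem{Tak} {\sc Takashima, K.} (1989). Sample path properties of ergodic self-similar processes. \emph{Osaka J. Math.} {\bf 26}, 159--189.

\end{thebibliography}
\end{document}
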